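# Schreier dynamical systems of Thompson's group F: every countable rank occurs, and a classification of those that recover the Cantor action

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a subgroup $H$ of Thompson's group $F$, let $X(H)$ be the closure of the set of rooted versions of its Schreier graph. Savchuk proved that for a point stabilizer the perfect kernel of $X(H)$ is conjugate to the standard Cantor action, and that for a dyadic point the Cantor–Bendixson rank is 1. We determine all subgroups whose perfect kernel is the standard action, and all subgroups whose perfect kernel is empty. We also prove that every countable ordinal is the rank of some $X(H)$, whereas confined subgroups have rank at most 1.

## 1. Introduction

Give the set of subgroups of $F$ the topology induced from $\{0,1\}^F$. This is the topology of local convergence of rooted labelled Schreier graphs, and conjugation corresponds to moving the root. The *Schreier dynamical system* of $H\le F$ is the action of $F$ on
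$$X(H)=\overline{\{gHg^{-1}:g\in F\}}.$$

For a compact metrizable space $X$, let $X^{(\alpha)}$ denote its Cantor–Bendixson derivatives. The *rank* $\operatorname{rk}X$ is the least $\alpha$ with $X^{(\alpha)}=X^{(\alpha+1)}$, and this derivative is the *perfect kernel*. The rank is a countable ordinal. The kernel has countable complement and consists of the points all of whose neighbourhoods are uncountable [Ke, §6]. We write $\mathcal K(H)$ for the perfect kernel of $X(H)$.

The *standard action* of $F$ is its action on binary expansions, that is, on $C=\{0,1\}^{\mathbb N}$.

### Previous results

Savchuk [Sa] proved that $\mathcal K(F_x)$ is conjugate to the standard action for the stabilizer $F_x$ of any $x\in(0,1)$. In response to a question of Grigorchuk [Gr], he also showed that $\operatorname{rk}X(F_{1/2})=1$.

Le Boudec and Matte Bon [LM] showed that the minimal closed invariant sets of subgroups of $F$ are single normal subgroups. Chaudkhari [Ch] characterized the *confined* subgroups, those with $\{1\}\notin X(H)$. They are exactly the subgroups for which there is a finite set $S\subset(0,1)$ such that

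$$H\text{ fixes }S\text{ and contains every element that is trivial near }S\cup\{0,1\}.\tag{1}$$

Golan and Sapir [GoS] described the algebraic structure of the stabilizers $F_S$ of finite sets.

Large ranks were known in a group of a very different kind. Elek and Królicki [EK] constructed countable Schreier dynamical systems of arbitrarily large countable rank for the virtually free group $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$. I know of no earlier example of infinite rank for $F$.

### New results

**Theorem A.** *Let $Y$ be an infinite compact metrizable zero-dimensional space whose isolated points are dense. There is $H\le F$ such that $X(H)$ has a clopen subset homeomorphic to $Y$ and $\operatorname{rk}X(H)=\operatorname{rk}Y$. The ranks of the Schreier dynamical systems of $F$ are exactly the countable ordinals.*

Let $F_x^0$ be the group of elements that are trivial near $x$, and put $\pi(f)=(\log_2f'(0),\log_2f'(1))$. For $\Lambda\le\mathbb Z^2$ define
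$$N^{\pm}(x,\Lambda)=F_x^0\cap\pi^{-1}(\Lambda).$$
Let $N^-(x,\Lambda)$ and $N^+(x,\Lambda)$ be its subgroups of elements supported in $[0,x]$ and in $[x,1]$, respectively.

**Theorem B.** *Let $H\le F$. The action on $\mathcal K(H)$ is topologically conjugate to the standard action if and only if $H$ fixes some $x\in(0,1)$ and, for some $\Lambda\le\mathbb Z^2$, one of the following holds:*

1. *$H\cap F_x^0$ equals $N^-(x,\Lambda)$ or $N^+(x,\Lambda)$;*
2. *$H\cap F_x^0=N^\pm(x,\Lambda)$, and $\Lambda$ contains a nonzero vector on a coordinate axis.*

Savchuk's theorem is the case $H=F_x$, $\Lambda=\mathbb Z^2$. The subgroups in case 1 are not confined.

**Theorem C.** *$\mathcal K(H)$ is empty if and only if $H$ is normal or finitely generated abelian.*

In particular, only countably many subgroups of $F$ have countable $X(H)$. So countable systems, as used in [EK], cannot give unbounded ranks in $F$.

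**Theorem D.** *If $H$ satisfies (1), then every member of $X(H)$ not conjugate to $H$ lies in $\mathcal K(H)$, and $\operatorname{rk}X(H)\le1$. For finite $S\subset(0,1)$, the rank of $X(F_S)$ is 1 if $S\subset\mathbb Q$ and 0 otherwise. If $S$ consists of $n\ge1$ irrational points, then $X(F_S)$ is conjugate to the space of nonempty subsets of $C$ with at most $n$ elements.*

## 2. Preliminaries

Groups act on the left. The element $x_0\in F$ equals $t/2$, $t-\frac14$ and $2t-1$ on $[0,\frac12]$, $[\frac12,\frac34]$ and $[\frac34,1]$, respectively. For an open interval $J\subset(0,1)$, let $F(J)$ be the group of elements of $F$ with compact support in $J$. We use the following standard facts [CFP, GoS].

- For dyadic $a<b$, the elements supported in $[a,b]$ form a copy of $F$. In particular, they form a finitely generated group.
- The map $\pi$ is onto $\mathbb Z^2$, and $\ker\pi=[F,F]=F(0,1)$ is simple and nonabelian. So is each $F(J)$, being an increasing union of copies of it.
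- Every $F(J)$-orbit in $J$ is dense in $J$. If $J$ is a union of open intervals $J_i$, then the groups $F(J_i)$ generate $F(J)$.
- The fixed set of a finitely generated subgroup is a finite union of points and intervals, and its boundary points are rational.
- For $x\in(0,1)$, the one-sided slopes at $x$ embed $F_x/F_x^0$ in $\mathbb Z^2$.
- Each $f\in F$ maps every sufficiently short standard dyadic interval affinely onto a standard dyadic interval.

For $K\in X(H)$ and finite $P\subset F$, put
$$[K]_P=\{K'\in X(H):K'\cap P=K\cap P\}.$$
These clopen sets form a neighbourhood basis at $K$.

Let $O(H)$ be the union of the open intervals $J$ with $F(J)\le H$. Then $O(gHg^{-1})=gO(H)$, and $F(J)\le H$ for every open interval $J\subset O(H)$.

**Lemma 1 (sliding).** *Let $x\in(0,1)$ be an endpoint of a component of $O(H)$, and let $a$ be its other endpoint. Let $V\subset(0,1)$ be an open interval containing $x$ but not $a$. For each $\eta\in V$ there is a group $K_\eta$ in the closure of $\{gHg^{-1}:g\in F(V)\}$ such that the open interval between $a$ and $\eta$ is a component of $O(K_\eta)$. In particular, the groups $K_\eta$ are pairwise distinct.*

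*Proof.* Choose $g_k\in F(V)$ with $g_kx\to\eta$. After passing to a subsequence, $H_k=g_kHg_k^{-1}$ converges to a group $K_\eta$. The interval between $a$ and $g_kx$ is a component of $O(H_k)$. Hence the interval between $a$ and $\eta$ lies in $O(K_\eta)$.

Every finitely generated subgroup of $K_\eta$ lies in $H_k$ for large $k$. So each point of $O(K_\eta)$ has a fixed neighbourhood contained in $O(H_k)$ for all large $k$. This excludes $a$ and $\eta$ from $O(K_\eta)$. ∎

The next lemma is the classical double commutator argument.

**Lemma 2.** *If $K\le F$ is normalized by $F(J)$ and moves a point of $J$, then $F(J)\le K$.*

*Proof.* Choose $k\in K$ and an open interval $I\subset J$ with $kI\cap I=\emptyset$. Take noncommuting $a,b\in F(I)$. The element $c=aka^{-1}k^{-1}$ lies in $K$, and its factor $ka^{-1}k^{-1}$ commutes with $a$ and $b$. So $1\ne[a,b]=[c,b]\in K$. Thus $K\cap F(J)$ is a nontrivial normal subgroup of the simple group $F(J)$. ∎

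An element $f\in F$ acts on $C$ by finitely many prefix replacements $u_i\to v_i$. Let $\operatorname{Triv}(f)\subset C$ be the set of points near which $f$ is trivial. It is the union of the cylinders $u_iC$ with $u_i=v_i$, so it is clopen. If $f$ is the copy of $x_0$ on a cylinder, then $\operatorname{Triv}(f)$ is the complement of that cylinder.

## 3. Proof of Theorem B

### Computing the kernel

Suppose that $H$ fixes $x$ and $H\cap F_x^0=N^\varepsilon(x,\Lambda)$, where $\varepsilon\in\{-,+,\pm\}$ and $\Lambda$ is arbitrary. Using the lexicographic order on $C$, put
$$Q^-(\xi)=\{\zeta:\zeta\ge\xi\},\qquad Q^+(\xi)=\{\zeta:\zeta\le\xi\},\qquad Q^\pm(\xi)=\{\xi\},$$
and define
$$\iota(\xi)=\{f\in\pi^{-1}(\Lambda):Q^\varepsilon(\xi)\subset\operatorname{Triv}(f)\}.$$
The map $\iota$ is equivariant. It is continuous, since whether $f\in\iota(\xi)$ depends only on which cylinder $u_iC$ of $f$ contains $\xi$.

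Consider conjugates $H_k=g_kHg_k^{-1}$ and put $t_k=g_kx$. Then $H_k$ fixes $t_k$, and $H_k\cap F^0_{t_k}=N^\varepsilon(t_k,\Lambda)$.

First suppose that the $t_k$ are distinct and have binary expansions $\xi_k\to\xi$. Fix $f\in F$. For large $k$, the point $t_k$ avoids the finite set $\partial\operatorname{Fix}(f)$, so $f$ either moves $t_k$ or lies in $F_{t_k}^0$. In both cases $f\in H_k$ if and only if $f\in\iota(\xi_k)$. Hence $H_k\to\iota(\xi)$. Since the orbit $Fx$ is dense, it follows that $\iota(C)\subset X(H)$.

Next suppose that $t_k=t$ is constant and $H_k\to K$. Then $K\le F_t$ and $K\cap F_t^0=N^\varepsilon(t,\Lambda)$. So $K$ is generated by $N^\varepsilon(t,\Lambda)$ and at most two more elements. There are only countably many such $K$.

Every convergent sequence of conjugates has a subsequence of one of these two kinds. Therefore $X(H)\setminus\iota(C)$ is countable.

It remains to find the fibres of $\iota$.

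- Let $\varepsilon=-$ and $\xi<\zeta$. Choose $\omega\ne0^\infty$ with $\xi\le\omega<\zeta$. The copy of $x_0$ on a small cylinder around $\omega$ lies in $\iota(\zeta)\setminus\iota(\xi)$. So $\iota$ is injective. The case $\varepsilon=+$ is symmetric.
- Let $\varepsilon=\pm$. Copies of $x_0$ on small cylinders distinguish all pairs of points except possibly $\{0^\infty,1^\infty\}$. These two points have images $\pi^{-1}(\Lambda\cap(0\times\mathbb Z))$ and $\pi^{-1}(\Lambda\cap(\mathbb Z\times0))$. The images coincide exactly when $\Lambda$ meets both axes trivially.

In all cases $\iota$ is finite-to-one, so $\iota(C)$ is perfect and $\mathcal K(H)=\iota(C)$. If $\iota$ is injective, it is the required conjugacy. Otherwise $F$ has exactly one fixed point in $\mathcal K(H)$ but two in $C$, so the actions are not conjugate.

### Necessity

Suppose that $\varphi:C\to\mathcal K(H)$ is an equivariant homeomorphism. By the computation above, it suffices to show that $H$ fixes some $x\in(0,1)$ with $H\cap F_x^0$ of the form $N^\varepsilon(x,\Lambda)$.

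Call $K=\varphi(\xi)$ *generic* if $\xi$ is irrational, and regard such a $\xi$ as a point of $(0,1)$. All but countably many members of $X(H)$ are generic. A generic $K$ has normalizer $F_\xi$. By Lemma 2, for each of the intervals $J=(0,\xi)$ and $J=(\xi,1)$, either $K$ is trivial on $J$ or $F(J)\le K$. Since $K$ is not normal in $F$, the components of $O(K)$ are one or both of these intervals.

A generic $K$ thus contains all elements supported in some closed interval with dyadic endpoints. By finite generation, so does a conjugate of $H$. Hence $O(H)\ne\emptyset$. Also $O(H)\neq(0,1)$, since $H$ is not normal. So some component of $O(H)$ has an endpoint $x\in(0,1)$. We treat the case of a component $(a,x)$; the other case is symmetric.

For each small open interval $V$ around $x$, Lemma 1 provides a generic $K_\eta$ with $\eta\in V$. As $(a,\eta)$ is a component of $O(K_\eta)$, we have $a=0$ and $K_\eta=\varphi(\eta)$. Therefore $(0,x)$ is a component of the $H$-invariant set $O(H)$, and $H$ fixes $x$.

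Put $N=H\cap F_x^0$. This group contains $F(0,x)$. If $N$ is trivial on $[x,1]$, it follows that $N=N^-(x,\pi(N))$.

Otherwise choose $h\in N$ moving a point of $(x,1)$, and take $V$ so small that $h$ is trivial on $V$. An element trivial on $V$ commutes with $F(V)$, so it lies in $H$ if and only if it lies in $K_\eta$. Hence $h\in K_\eta$. This gives $F(\eta,1)\le K_\eta$, and therefore $F(\sup V,1)\le H$. Shrinking $V$, we obtain $F(x,1)\le H$. So $N$ contains $F(0,x)\times F(x,1)=F_x^0\cap\ker\pi$, and $N=N^\pm(x,\pi(N))$. ∎

## 4. Proofs of Theorems C and D

### Proof of Theorem C

The kernel is empty exactly when $X(H)$ is countable.

An *orbital* of an element is a component of the set of points it moves. Let $A\le F$ be abelian. Each element of $A$ permutes the finitely many orbitals of any other element in an order-preserving way, so it fixes their endpoints. Hence orbitals of elements of $A$ are equal or disjoint. The logarithms of the slopes at their left endpoints embed $A$ in a direct sum of copies of $\mathbb Z$, one for each orbital.

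So $A$ is free abelian. If it has infinite rank, then any finitely many coordinates vanish on some nontrivial element. In that case $A$ contains infinitely many nontrivial elements with pairwise disjoint open supports.

If $H$ is normal, then $X(H)$ is a point. Suppose that $H$ is abelian of finite rank $r$. Every finitely generated subgroup of any $K\in X(H)$ embeds in $H$. So $K$ is abelian, hence free abelian of rank at most $r$. Thus $X(H)$ is countable.

Now let $H$ be neither normal nor finitely generated abelian. Then $O(H)\ne(0,1)$. If $O(H)\ne\emptyset$, Lemma 1 shows that $X(H)$ is uncountable. So assume $O(H)=\emptyset$.

Every nonabelian subgroup of $F$ contains a free abelian group of infinite rank [CFP, Theorem 4.8]. So, whether or not $H$ is abelian, it contains nontrivial elements $h_1,h_2,\dots$ with disjoint open supports. Let $J_n$ be an orbital of $h_n$. By Lemma 2, the $F(J_n)$-conjugates of $h_n$ generate a group containing $F(J_n)$. Hence some $f_n\in F(J_n)$ satisfies $f_n^{-1}h_nf_n\notin H$.

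For finite $T\subset\mathbb N$, put $g_T=\prod_{n\in T}f_n$. Then $h_n\in g_THg_T^{-1}$ if and only if $n\notin T$. By compactness, every subset of $\{h_1,h_2,\dots\}$ is the intersection of that set with a member of $X(H)$. So $X(H)$ is uncountable. ∎

### Proof of Theorem D

Let $H$ satisfy (1). Then $O(H)=(0,1)\setminus S$. We first prove:

$(*)$ *If $P\subset F$ is finite and some $t\in gS$ avoids $\partial\operatorname{Fix}(f)$ for all $f\in P$, then $[gHg^{-1}]_P$ is uncountable.*

Choose a small open interval $V$ around $t$ on which each $f\in P$ is either trivial or without fixed points. Elements of the first kind commute with $F(V)$. Elements of the second kind lie in no $F(V)$-conjugate of $gHg^{-1}$, since each such conjugate fixes a point of $V$. So all these conjugates lie in $[gHg^{-1}]_P$, and Lemma 1 gives $(*)$.

The slopes at $S\cup\{0,1\}$ define a homomorphism from $F_S$ to an abelian group whose kernel lies in $H$. So $F_S$ normalizes $H$, and $gHg^{-1}$ depends only on $gS$.

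Let $K=\lim g_kHg_k^{-1}$ be not conjugate to $H$. After passing to a subsequence, the points $g_ks$ are distinct for some $s\in S$. For any finite $P$, applying $(*)$ with $t=g_ks$ and $k$ large shows that $[K]_P$ is uncountable. Thus $K\in\mathcal K(H)$. The complement of the kernel is therefore empty or a single orbit. In the latter case it contains an isolated point, so all its points are isolated. Hence $\operatorname{rk}X(H)\le1$.

If some $s\in S$ is irrational, then $(*)$ applies to $t=s$ for every $P$, and the rank is 0. If $S\subset\mathbb Q$, then $F_S$ is finitely generated [GoS]. The set of subgroups containing $F_S$ is then open, and it contains only one conjugate of $F_S$. So $F_S$ is isolated in $X(F_S)$, and the rank is 1.

Finally, consider the map $E\mapsto\{f:E\subset\operatorname{Triv}(f)\}$ on the compact space of nonempty subsets of $C$ with at most $n$ elements, with the Hausdorff topology. It is continuous and equivariant. Copies of $x_0$ on small cylinders show that it is injective. A set $S$ of $n$ irrational points has dense orbit in this space and is mapped to $F_S$. So the image is $X(F_S)$. ∎

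## 5. A colouring of the dyadic rationals

For Theorem A we construct a colouring with infinitely many kinds of "gaps", in which any one gap can be changed into any other kind by an element of $F$. The use of rewriting rules to produce such elements comes from the diagram groups of Guba and Sapir [GuS].

Let $D$ be the set of dyadic rationals in $[0,1]$, and let $\mathbb N=\{1,2,\dots\}$. A *colouring* is a map
$$\mu:D\to\{*\}\cup\bigl(\mathbb N\times(\mathbb N\cup\{0\})\bigr).$$
The group $F$ acts on colourings by $g\mu=\mu\circ g^{-1}$. A point of colour $(n,i)$ with $i\ge1$ is *marked*, with *index* $i$.

**The pattern inside a gap.** For $i\ge1$ put $z_i=\frac12-2^{-i-2}\in(\frac14,\frac12)$. For $x\in D\cap(0,1)$, let $\kappa(x)=i$ if $x\in\langle x_0\rangle z_i$, and let $\kappa(x)=0$ if there is no such $i$. The interval $[\frac14,\frac12)$ is a fundamental domain for $x_0$. So $\kappa$ is well defined and $x_0$-invariant, and every point of $\{\kappa\ne0\}$ is isolated in that set.

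**Tiles.** Take letters $L,R$ and $U_n,B_n,G_n$ for $n\in\mathbb N$, and write $U=U_1$. The rules are
$$L\to LU,\qquad R\to UR,\qquad U_n\to B_nU_{n+1},$$
$$B_n\to U_n\,U^{m_n}\,R\,G_n\,L\,B_1\cdots B_n.$$
Here $m_n\ge0$ is chosen so that the length $\ell_n=n+4+m_n$ of the last word is a power of 2. There is no rule for $G_n$.

Start with the tile $[0,\frac12]$ of type $L$ and the tile $[\frac12,1]$ of type $R$. Recursively cut each tile whose type has a rule into equal parts, its *children*, with types given by the right side of the rule. All tiles are standard dyadic intervals. The interior of a tile of type $G_n$ is a *gap with label $n$*. Gaps are pairwise disjoint, and none has 0 or 1 as an endpoint.

If $x\in D$ lies in a gap with label $n$, put $\mu_0(x)=(n,\kappa(\theta^{-1}x))$, where $\theta$ is the increasing affine map from $(0,1)$ onto the gap. Give all other points the colour $*$. In particular, endpoints of tiles have colour $*$, and tiles of the same type are affine copies of one another as coloured intervals.

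The tiles $[2^{-k-1},2^{-k}]$ and $[1-2^{-k},1-2^{-k-1}]$, for $k\ge1$, all have type $U$. The element $x_0$ permutes them affinely, so it preserves $\mu_0$.

Let $\Omega=F\mu_0$. The gaps of $g\mu_0$ are the images under $g$ of the gaps of $\mu_0$, with the same labels. They are the maximal open intervals containing no point of colour $*$. Hence an element preserving $\mu\in\Omega$ permutes its gaps and preserves their labels. To *relabel* a gap by $m$ is to replace each colour $(n,i)$ in it by $(m,i)$.

**Lemma 3.** *Let $\mu\in\Omega$, and let $(a,b)$ be a gap of $\mu$ with label $n$.*

1. *The union of the gaps of $\mu$ is dense.*
2. *$\mu(a+z)=(n,\kappa(z))$ for all small dyadic $z>0$.*
3. *If $f\in F$ preserves $\mu$ and fixes a point of $(a,b)$, then $f$ is trivial on some interval $(a,a+\delta)$.*
4. *Every relabelling of finitely many gaps of $\mu$ lies in $\Omega$.*

*Proof.* (1) Every tile contains a gap of $\mu_0$. A nondyadic point outside these gaps lies in arbitrarily short tiles.

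(2) The function $\kappa$ is invariant under $z\mapsto z/2$ near 0, and all slopes involved are powers of 2.

(3) The element $f$ preserves the gap. The marked points of index 1 in the gap form a bi-infinite increasing sequence with limits $a$ and $b$, and $f$ shifts this sequence. Since $f$ has a fixed point in the gap, the shift is trivial. So fixed points of $f$ accumulate at $a$ from the right, and piecewise linearity gives the claim.

(4) Call two coloured intervals with dyadic endpoints *isomorphic* if there is a colour-preserving increasing piecewise linear homeomorphism between them, with dyadic breakpoints and slopes powers of 2. Say that a coloured interval *spells* a word if it can be cut into consecutive intervals isomorphic to tiles of the corresponding types. Intervals spelling the same word are isomorphic.

Write $w\sim w'$ if $w'$ is obtained from $w$ by applying rules forwards or backwards. An interval that spells $w$ then also spells $w'$.

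We have $U\sim B_1\cdots B_{n-1}U_n$ for every $n$. Expanding $B_n$ in $U\sim B_1\cdots B_nU_{n+1}$ gives
$$
\begin{aligned}
U&\sim(B_1\cdots B_{n-1}U_n)\,U^{m_n}RG_nL\,(B_1\cdots B_nU_{n+1})\\
&\sim U^{m_n+1}RG_nLU\;\sim\;RG_nL.
\end{aligned}\tag{2}
$$
Thus $RG_nL\sim RG_mL$ for all $m$ and $n$.

Each gap of $\mu_0$ has a tile of type $R$ immediately on its left and a tile of type $L$ immediately on its right. By (2), relabelling the gap does not change the isomorphism type of the union of these three tiles. Extending an isomorphism by the identity gives an element of $F$ that performs the relabelling. By equivariance, we can relabel one gap of any $\mu\in\Omega$. Repeating this proves the claim. ∎

The *right germ* of a colouring at $t$ is its class under agreement on some interval $(t,t+\delta)$.

**Lemma 4.** *Let $f\in F$ fix $t\in[0,1)$ with right slope $2^{-p}$, where $p\ge1$. Consider the $f$-invariant colourings $\mu\in\Omega$ such that $t\notin[a,b)$ for every gap $(a,b)$ of $\mu$. These colourings have only finitely many right germs at $t$.*

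*Proof.* Let $I_m$ be the standard dyadic interval of length $2^{-m}$ that contains $t$, not as its right endpoint. There is $M$, depending only on $f$ and $t$, such that $f$ maps $I_m$ affinely onto $I_{m+p}$ for all $m\ge M$.

We claim that for each $\mu$ under consideration, some $I_m$ with $m\ge M$ is an affine copy of a coloured tile whose type lies in the finite set
$$\{L\}\cup\{B_n:\ell_n\le2^p\}.$$
By $f$-invariance, $I_{m+p},I_{m+2p},\dots$ are then copies of the same tile. So the germ is determined by this type and by $m\bmod p$, which proves the lemma.

To prove the claim, write $\mu=g\mu_0$, $u=g^{-1}t$ and $h=g^{-1}fg$. By hypothesis there is an infinite chain of tiles $T_1\supset T_2\supset\cdots$, each a child of the preceding one, that contain $u$ but not as their right endpoint. For large $k$, the map $g$ sends $T_k$ affinely onto some $I_m$ with $m\ge M$, and $h$ sends $T_k$ affinely into itself with slope $2^{-p}$.

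Suppose that only finitely many $T_k$ have a type of the form $B_n$. The sequence of types is then eventually $L,L,\dots$, or $R,R,\dots$, or $U_n,U_{n+1},\dots$. In the last two cases each tile is eventually the right half of its predecessor, which would make $u$ its right endpoint. So the type is eventually $L$.

Otherwise, take a large $k$ for which $T_k$ has some type $B_n$. Its child of type $G_n$ gives a gap $\gamma$ of length $|T_k|/\ell_n$. Every other gap with label $n$ in $T_k$ comes from a smaller tile of type $B_n$, so it has length at most $|T_k|/\ell_n^2$. Since $h$ preserves $\mu_0$, the interval $h\gamma$ is such a gap. Its length is $2^{-p}|T_k|/\ell_n$. Hence $\ell_n\le2^p$. ∎

**Lemma 5 (rigidity).** *Let $\Gamma\le F$ be finitely generated, with finite fixed set $\{0=t_0<\dots<t_q=1\}$. There are finitely many colourings in $\Omega$ such that every $\Gamma$-invariant $\mu\in\Omega$ is obtained from one of them by relabelling gaps of the form $(t_r,t_{r+1})$.*

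*Proof.* Let $\mu\in\Omega$ be $\Gamma$-invariant. No $t_r$ lies in a gap: otherwise Lemma 3(3), applied to the generators, would make the fixed set infinite. So $\mu(t_r)=*$ whenever $t_r$ is dyadic.

Every $\Gamma$-orbit in $(t_r,t_{r+1})$ has infimum $t_r$, because its infimum is a fixed point. Hence $\mu$ is determined by its right germs at $t_0,\dots,t_{q-1}$.

Fix $r<q$. If $t_r$ is the left endpoint of a gap, then $\Gamma$ preserves that gap, which must be $(t_r,t_{r+1})$. In this case the germ at $t_r$ is determined by the label, by Lemma 3(2). Otherwise the germ belongs to a finite set independent of $\mu$. This follows from Lemma 4, since some generator or its inverse has right slope less than 1 at $t_r$.

Assign to $\mu$ the set of $r$ for which $(t_r,t_{r+1})$ is a gap, together with its germs at the remaining $t_r$. These data take finitely many values. If $\mu$ and $\mu'$ have the same data, relabel those gaps of $\mu$ to match $\mu'$. The result is $\Gamma$-invariant and has the same germs as $\mu'$, so it equals $\mu'$. ∎

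## 6. Proof of Theorem A

Enumerate the isolated points of $Y$ without repetition as $y_1,y_2,\dots$. We will make a gap with label $n$ encode $y_n$, so that varying one label produces a copy of $Y$. The idea of encoding a compact set by a sequence of local patterns also appears in [EK].

Varying two labels independently could raise the rank. To prevent this, we add relations between labels which force the resulting limits into the perfect kernel.

### Relations between labels

Let $\mathcal E$ be a countable family of equivalence relations on $\mathbb N$, each with classes of size at most 2. Call a subset of $\mathbb N^d$ *definable* if it is a finite Boolean combination of conditions on $\mathbf n=(n_1,\dots,n_d)$ of the forms
$$y_{n_a}\in Z\quad(Z\subset Y\text{ clopen}),\qquad n_a=n_b,\qquad n_a\mathrel En_b\quad(E\in\mathcal E).$$
There are countably many definable sets. For fixed $m$, the condition $n_a=m$ is definable because $y_m$ is isolated. The condition $n_a\mathrel Em$ is then definable because classes are finite.

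Call $A\subset\mathbb N^d$ *$(a,b)$-large* if it contains tuples with $n_a\ne n_b$ and $\min(n_a,n_b)$ arbitrarily large.

**Lemma 6.** *The family $\mathcal E$ can be chosen so that for every definable $(a,b)$-large set $A$ there is $E\in\mathcal E$ for which $\{\mathbf n\in A:n_a\mathrel En_b\}$ and its complement in $A$ are both $(a,b)$-large.*

*Proof.* Given an $(a,b)$-large set $A$, choose $\mathbf n^1,\mathbf n^2,\ldots\in A$ such that all the numbers $n_a^j,n_b^j$ are distinct. The relation whose nontrivial classes are the pairs $\{n_a^j,n_b^j\}$ with $j$ even splits $A$ as required.

Start with $\mathcal E_0=\emptyset$. Obtain $\mathcal E_{k+1}$ from $\mathcal E_k$ by adjoining one such relation for each triple $(A,a,b)$ in which $A$ is $(a,b)$-large and definable from $\mathcal E_k$. A definition uses only finitely many relations, so $\mathcal E=\bigcup_k\mathcal E_k$ works. ∎

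Fix such a family $\mathcal E$.

### The subgroup

List the clopen subsets of $Y$ and the members of $\mathcal E$ in one sequence, indexed by $i\in\mathbb N$. Define $\mathbb F_2$-vector spaces $\mathbb V_i$ and maps $v_i:\mathbb N\to\mathbb V_i$ as follows.

- If $i$ corresponds to a clopen set $Z$, let $\mathbb V_i=\mathbb F_2$, and let $v_i(n)=1$ exactly when $y_n\in Z$.
- If $i$ corresponds to a relation $E$, let $\mathbb V_i$ have basis $\mathbb N/E$, and let $v_i(n)$ be the class of $n$.

Give colours weights in $\bigoplus_i\mathbb V_i$ by setting $v(n,i)=v_i(n)$ for $i\ge1$ and $v(n,0)=v(*)=0$.

We use the standard slope-jump cocycle
$$j_f(x)=\log_2f'(x^+)-\log_2f'(x^-),\qquad x\in D\cap(0,1).$$
It is finitely supported and satisfies $j_{fg}(x)=j_f(gx)+j_g(x)$. For $\mu\in\Omega$ put
$$\sigma_\mu(f)=\sum_xj_f(x)\,v(\mu(x)),\qquad H(\mu)=\{f\in F:f\mu=\mu,\ \sigma_\mu(f)=0\}.$$

By the cocycle identity, $\sigma_\mu$ is a homomorphism on the stabilizer of $\mu$. So $H(\mu)$ is a subgroup. Moreover,
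$$j_{gfg^{-1}}(gx)=j_g(fx)+j_f(x)-j_g(x).$$
If $f\mu=\mu$, the two terms involving $j_g$ cancel in the weighted sum, and so $\sigma_{g\mu}(gfg^{-1})=\sigma_\mu(f)$. Hence $H(g\mu)=gH(\mu)g^{-1}$.

Set
$$H=H(\mu_0),\qquad X=X(H)=\overline{\{H(\mu):\mu\in\Omega\}}.$$

**Lemma 7.** *Let $\mu\in\Omega$ and let $P\subset F$ be finite. If $\Gamma=\langle P\cap H(\mu)\rangle$ has infinite fixed set, then $[H(\mu)]_P$ is uncountable.*

*Proof.* The fixed set of $\Gamma$ contains an interval, so it meets a gap. By Lemma 3(2) and (3), $\Gamma$ is trivial on an open subinterval $J$ of that gap containing infinitely many marked points.

For each $f\in P\setminus H(\mu)$ choose a finite set $W_f\subset D$ as follows. If $f\mu\ne\mu$, take $W_f=\{z,fz\}$ with $\mu(fz)\ne\mu(z)$. Otherwise take the set of breakpoints of $f$. In both cases, $f\notin H(\nu)$ for every $\nu\in\Omega$ that agrees with $\mu$ on $W_f$.

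Choose a marked point $x\in J$ outside all the sets $W_f$. Let $V\subset J$ be an open interval around $x$ that avoids these sets and all other marked points. On $D\cap V\setminus\{x\}$ the colour is constant, has weight zero, and differs from $\mu(x)$. Therefore $V\setminus\{x\}\subset O(H(\mu))$ and $x\notin O(H(\mu))$.

Each $g\in F(V)$ commutes with $\Gamma$, and $g\mu$ agrees with $\mu$ on every $W_f$. So $gH(\mu)g^{-1}\in[H(\mu)]_P$. Lemma 1 completes the proof. ∎

### Families obtained by relabelling

Fix $\mu\in\Omega$ and distinct gaps $\gamma_1,\dots,\gamma_d$ of $\mu$. For $\mathbf n\in\mathbb N^d$, let $\mu[\mathbf n]$ be obtained by relabelling each $\gamma_a$ by $n_a$. It lies in $\Omega$ by Lemma 3(4). Write $H[\mathbf n]=H(\mu[\mathbf n])$.

A *line* is a map $\lambda:\mathbb N\to\mathbb N^d$ each of whose coordinates is either constant or the identity, with at least one coordinate the identity.

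**Lemma 8.**

1. *For each $f\in F$, the set $\{\mathbf n:f\in H[\mathbf n]\}$ is definable.*
2. *For each line $\lambda$, there is a topological embedding $e:Y\to X$ with $e(y_m)=H[\lambda(m)]$ for all $m$.*
3. *If $A$ is definable and $(a,b)$-large, then $\{H[\mathbf n]:\mathbf n\in A\}$ has uncountable closure.*

*Proof.* (1) For each $x\in D$, the condition $\mu[\mathbf n](fx)=\mu[\mathbf n](x)$ is always true, always false, of the form $n_a=n_b$, or of the form $n_a=m$. A satisfiable conjunction of such conditions has only finitely many distinct terms. So invariance of $\mu[\mathbf n]$ under $f$ is definable.

The vector $\sigma_{\mu[\mathbf n]}(f)$ is a fixed finite sum of terms $v_i(n_a)$ and constant terms $v_i(m)$. If $i$ corresponds to a clopen set $Z$, the vanishing of the $i$-th component depends only on which $y_{n_a}$ lie in $Z$. If $i$ corresponds to a relation $E$, it depends only on which of the $n_a$ and the finitely many constants $m$ are $E$-equivalent. So the vanishing of $\sigma_{\mu[\mathbf n]}(f)$ is definable too.

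For the other two parts we construct test elements. Given $a$ and $i$, choose a marked point $x\in\gamma_a$ of index $i$. Choose a dyadic $x'>x$ in $\gamma_a$ such that $(x,x']$ contains no marked point. Let $f_{a,i}\in F$ be supported in $[x,x']$, with right slope 2 at $x$. This element preserves every $\mu[\mathbf n]$, and
$$\sigma_{\mu[\mathbf n]}(f_{a,i})=v_i(n_a).\tag{3}$$

(2) Substituting $\lambda(m)$ into a definable condition gives a condition of the form $y_m\in Z$ with $Z$ clopen. Indeed, the equalities and equivalences become conditions that hold either for all $m$ or for finitely many $m$.

So for each $f\in F$ there is a clopen set $Z_f\subset Y$ such that $f\in H[\lambda(m)]$ exactly when $y_m\in Z_f$. It is unique because the $y_m$ are dense. Put $e(y)=\{f:y\in Z_f\}$. This is a continuous map to $\{0,1\}^F$ that sends a dense set into $X$, so $e(Y)\subset X$.

Let the $a$-th coordinate of $\lambda$ be the identity. If $i$ corresponds to a clopen set $Z$, then (3) gives $Z_{f_{a,i}}=Y\setminus Z$. Clopen sets separate the points of $Y$, so $e$ is injective. By compactness it is an embedding.

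(3) If $i$ corresponds to $E\in\mathcal E$, then (3) gives
$$f_{a,i}f_{b,i}\in H[\mathbf n]\iff n_a\mathrel En_b.$$
So Lemma 6 splits $A$ into two definable $(a,b)$-large sets whose images in $X$ have disjoint closures. Iterating gives a binary tree of nested nonempty compact sets in which siblings are disjoint. Its branches give continuum many points of the closure. ∎

### The upper bound on the rank

Put $\alpha=\operatorname{rk}Y$, so $\alpha\ge1$. Let $K\in X\setminus\mathcal K(H)$, and choose a countable neighbourhood $\mathcal N=[K]_P$. We show that $\mathcal N^{(\alpha)}=\emptyset$.

The conjugates of $H$ in $\mathcal N$ are dense in $\mathcal N$. Lemma 7, applied to one of them, shows that $\Gamma=\langle K\cap P\rangle$ has finite fixed set. If $H(\nu)\in\mathcal N$, then $\nu$ is $\Gamma$-invariant. So by Lemma 5, the conjugates in $\mathcal N$ belong to finitely many families $\{H[\mathbf n]:\mathbf n\in\mathbb N^d\}$, where $d=0$ is allowed.

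For each of these families, the set
$$A=\{\mathbf n:H[\mathbf n]\in\mathcal N\}$$
is definable by Lemma 8(1). Since $\mathcal N$ is closed and countable, Lemma 8(3) shows that $A$ is not $(a,b)$-large for any $a,b$. Hence there is $M$ such that, in every tuple of $A$, all coordinates exceeding $M$ are equal. So $A$ is covered by a finite set and the images of finitely many lines.

Taking closures and using Lemma 8(2), we find that $\mathcal N$ is the union of a finite set and finitely many closed sets $\mathcal N\cap e(Y)$, where each $e:Y\to X$ is an embedding.

Each $e^{-1}(\mathcal N)$ is a countable clopen subset of $Y$. It therefore misses the perfect kernel $Y^{(\alpha)}$, and its $\alpha$-th derivative is empty. Cantor–Bendixson derivatives commute with finite unions of closed sets, so $\mathcal N^{(\alpha)}=\emptyset$.

Since $\mathcal N$ is open, $K\notin X^{(\alpha)}$. Thus $X^{(\alpha)}=\mathcal K(H)$, and $\operatorname{rk}X\le\alpha$.

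### A clopen copy of Y

Let $\nu_n$ be the colouring that is an affine copy of $\mu_0$ on each of $[0,\frac14]$ and $[\frac12,1]$, and an affine copy of a tile of type $G_n$ on $[\frac14,\frac12]$. By (2), it spells
$$LRG_nLR\sim LUR\sim LR.$$
So $\nu_n\in\Omega$. The colourings $\nu_n$ differ only in the label of one gap. Lemma 8(2) therefore gives an embedding $e:Y\to X$ with $e(y_n)=H(\nu_n)$.

Let $s\in F$ act as an affine copy of $x_0$ on each of these three intervals. Its fixed set is $\{0,\frac14,\frac12,1\}$, and it preserves every $\nu_n$. Since $\mu_0(\frac12)=\mu_0(\frac34)=*$ and $\kappa(\frac12)=\kappa(\frac34)=0$, all breakpoints of $s$ have weight zero. Hence $s\in H(\nu_n)$ for all $n$, and $e(Y)$ lies in the clopen set
$$\mathcal M=\{K\in X:s\in K\}.$$

Consider the $s$-invariant colourings $\mu\in\Omega$. No gap has 0 or 1 as an endpoint. So by Lemma 5, all but finitely many of these colourings have $(\frac14,\frac12)$ as a gap.

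Suppose that $\mu$ has this gap, with label $n$. By Lemma 3(2), $\mu$ and $\nu_n$ have the same right germ at $\frac14$. They also agree near 0 and near 1, as do all members of $\Omega$: near each endpoint, any element of $F$ agrees with a power of $x_0$, and $x_0$ preserves $\mu_0$. Both colourings give $\frac14$ and $\frac12$ the colour $*$. Invariance under $s$ now forces $\mu=\nu_n$.

Thus all but finitely many conjugates of $H$ in $\mathcal M$ lie in the compact set $e(Y)$. By density, $\mathcal M\setminus e(Y)$ is finite. So $e(Y)$ is clopen in $X$.

It follows that $X^{(\beta)}\cap e(Y)=e(Y^{(\beta)})$ for every ordinal $\beta$. Hence $\operatorname{rk}X\ge\alpha$, and therefore $\operatorname{rk}X=\operatorname{rk}Y$.

### Every countable ordinal occurs

Rank 0 is attained by the stabilizer of an irrational point, by Theorem D.

Let $\alpha\ge1$ be countable. Every countable successor ordinal $\beta+1$ is the rank of a countable compact subset of $\mathbb R$, namely a copy of $\omega^\beta+1$. So we can choose nonempty countable compact sets $Y_1,Y_2,\dots$ whose ranks have supremum $\alpha$. Place $Y_k$ inside the $k$-th bounded complementary interval of the middle-thirds Cantor set $C_0$, and put
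$$Y=C_0\cup\bigcup_kY_k.$$
This space is compact and zero-dimensional, and its isolated points are dense. Its derivatives are $Y^{(\beta)}=C_0\cup\bigcup_kY_k^{(\beta)}$, so $\operatorname{rk}Y=\alpha$. The construction above gives $H\le F$ with $\operatorname{rk}X(H)=\alpha$. ∎
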